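\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A short proof of the counting theorem for configuration-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the bounds of Ru\'e, Serra and Vena on the number of configuration-free sets of a given size, including rectangle-free sets in finite abelian groups. The containers are defined in one step from the expected size of a largest free subset of a random set. They are analysed by an exchange of one element and the Cauchy--Schwarz inequality. The threshold for the random counterpart is derived as well.
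\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Szemer\'edi's theorem \cite{Sze} states that dense sets of integers contain long arithmetic progressions, and the averaging argument of Varnavides \cite{Var} shows that they contain many of them. The transfer of such statements to sparse random sets was initiated by Kohayakawa, {\L}uczak and R\"odl \cite{KLR}, and carried out in general by Conlon and Gowers \cite{CG} and by Schacht \cite{Sch}. Balogh, Morris and Samotij \cite{BMS} and Saxton and Thomason \cite{ST} then obtained counting versions by means of \emph{hypergraph containers}. In this method every configuration-free set is assigned a small subset, its \emph{fingerprint}. The fingerprint determines a set with few configurations, the \emph{container}, in which the remaining elements must lie.

Ru\'e, Serra and Vena \cite{RSV} combined the container theorem with an arithmetic removal lemma \cite{Vena} in order to count configuration-free sets in groups. The purpose of this paper is to prove their general counting theorem \cite[Theorem~4.1]{RSV} from first principles (Theorem~\ref{t.count} and Corollary~\ref{c.rsv} below), and to deduce their three main results. The first concerns rectangles. Our proof of it quotes no result beyond the Cauchy--Schwarz inequality. Here and below, $S^{(k)}$ is the set of tuples in $S\subseteq G^k$ with pairwise distinct entries, and $\binom{x}{t}$ stands for $\binom{\lfloor x\rfloor}{t}$.

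\begin{theorem}[Rectangles in abelian groups, {\cite[Theorem~1.1]{RSV}}]\label{t.rect}
For $i\ge1$, let $H_i$ and $K_i$ be subgroups of a finite abelian group $G_i$, with $|H_i|,|K_i|\to\infty$. Put
\[
S_i=\{(x,\,x+a,\,x+b,\,x+a+b): x\in G_i,\ a\in H_i,\ b\in K_i\},
\]
and suppose that $\max\{|H_i|,|K_i|\}\le(|S_i^{(4)}|/|G_i|)^{2/3}$. Let $0<\delta<1/40$ and $C=2^{16}\delta^{-4}$. If $i$ is large enough and
\[
t>\frac{C}{\delta}\left(\frac{|G_i|^4}{|S_i^{(4)}|}\right)^{1/3},
\]
then at most $\binom{2\delta|G_i|}{t}$ subsets of $G_i$ of size $t$ contain no configuration of $S_i^{(4)}$.
\end{theorem}

The second result locates the threshold for the random analogue. The terminology is explained in Section~\ref{s.systems}.

\begin{theorem}[Threshold for homomorphism systems, {\cite[Theorem~1.2]{RSV}}]\label{t.threshold}
Let $0<\delta<1$, and let $\{(S_i,G_i)\}_{i\ge1}$ be a normal sequence of systems of degree $k$ arising from invariant homomorphisms. There are $c_1,c_2>0$, depending only on $\delta$ and $k$, such that
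\[
\lim_{i\to\infty}\Prob\big([G_i]_p\text{ is }(\delta,S_i)_k\text{-stable}\big)=
\begin{cases}
1&\text{if } p\ge c_1\,p_{(S_i,G_i)},\\
0&\text{if } p< c_2\,p_{(S_i,G_i)}.
\end{cases}
\]
\end{theorem}

The third result, on linear systems in the integers, is Theorem~\ref{t.linear}. As in \cite{RSV}, these last two theorems take a dense supersaturation result as input, which is to be expected since they imply Szemer\'edi's theorem.

Most of the work behind the counting theorem of \cite{RSV} lies in the container theorem, which it quotes from \cite{BMS}. Several shorter proofs of the latter are now available. Bernshteyn, Delcourt, Towsner and Tserunyan \cite{BDTT} replaced the original algorithm by a maximal choice of fingerprints. Nenadov and Pham \cite{NP} run a greedy process inside an induction on the uniformity, and then iterate the resulting lemma. Nenadov \cite{Nen} proved a probabilistic substitute. The closest work to ours is that of Campos and Samotij \cite[Theorem~B]{CS}, who follow the probability that a random set is independent while an algorithm queries vertices. To reach the usual statement, they show that the container can be recovered from the fingerprint, prove a lower bound for this probability \cite[Proposition~2.2]{CS}, and compare it with Janson's inequality.

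We borrow from \cite{CS} the idea of measuring progress by a statistic of a random set, and from \cite{BDTT} that of taking a maximal fingerprint. Fingerprints themselves go back to Kleitman and Winston \cite{KW}. What is new, to our knowledge, is the statistic: \emph{the expected number of elements of a random set that can be added to the fingerprint without creating a configuration}. With this choice the container is given by a formula. An exchange of one element shows that a random subset of the container becomes free after a few deletions, and a second moment computation shows that the container has few configurations. No algorithm, induction, iteration, correlation inequality or exponential tail bound is involved.

Section~\ref{s.systems} fixes the terminology, and Section~\ref{s.main} contains the whole proof of the counting theorem. Theorem~\ref{t.threshold} is proved in Section~\ref{s.random}. Rectangles and linear systems are treated in Section~\ref{s.examples}, which does not depend on Section~\ref{s.random}. We close with a question in Section~\ref{s.further}.

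\section{Systems of configurations}\label{s.systems}

We use the language of \cite{RSV}. A \emph{system of degree} $k\ge2$ is a pair $(S,G)$, where $G$ is a finite set and $S\subseteq G^k$. We always write $n=|G|$. By a \emph{configuration} we mean an element of $S^{(k)}$. A set $X\subseteq G$ \emph{contains} the configurations in $S^{(k)}\cap X^k$, and it is \emph{free} if there are none. The set $X$ is \emph{$(\delta,S)_k$-stable} if it has no free subset with at least $\delta|X|$ elements. The random set $[G]_p$ includes each element of $G$ independently with probability $p$. We abbreviate $X\cup\{v\}$ to $X+v$.

For $U\subseteq[1,k]$, let $\pi_U$ be the projection onto the coordinates in $U$. The largest number of configurations with prescribed entries in $\ell$ prescribed positions is
\[
\alpha_\ell=\max_{|U|=\ell}\ \max_{g\in G^\ell}\big|S^{(k)}\cap\pi_U^{-1}(g)\big|;
\]
it is denoted by $\alpha_\ell^k$ in \cite{RSV}. If $S^{(k)}\ne\emptyset$, then $\alpha_1\ge\dots\ge\alpha_k=1$, and we put
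\[
p_{(S,G)}=\max_{\ell\in[2,k]}\left(\frac{\alpha_\ell}{\alpha_1}\right)^{1/(\ell-1)}\in(0,1].
\]

The system \emph{arises from an invariant homomorphism} if $G$ is an abelian group and $S$ is the kernel of a homomorphism $G^k\to G^k$ which vanishes on the constant tuples. In that case $S^{(k)}$ is invariant under adding constant tuples, so $|S^{(k)}|=\alpha_1n$.

\begin{definition}\label{d.normal}
A sequence $\{(S_i,G_i)\}_{i\ge1}$ of systems of degree $k$ is \emph{normal} if
\[
|G_i|\to\infty,\qquad \frac{|S_i|}{|G_i|}\to\infty,\qquad \frac{|G_i|^k}{|S_i|}\to\infty,\qquad \frac{|S_i^{(k)}|}{|S_i|}\to1,
\]
and it has the \emph{Varnavides property}: for each $\delta>0$ there is $\gamma(\delta)>0$ such that $|S_i\cap X^k|\ge\gamma(\delta)|S_i|$ for all $i$ and all $X\subseteq G_i$ with $|X|\ge\delta|G_i|$.
\end{definition}

\section{Main tool and proof}\label{s.main}

Fix a system $(S,G)$ of degree $k$ and $p\in(0,1]$. Let $R=[G]_p$ and $\kappa=k\,2^k\,k!$. The first lemma uses only that subsets of free sets are free.

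\begin{lemma}\label{l.key}
Let $\eta>0$. One can assign to each free set $F$ a set $W(F)\subseteq G$ so that:
\begin{enumerate}
\item[(a)] every free set $I$ has a subset $F$ with $|F|\le pn/\eta$ and $I\setminus F\subseteq W(F)$;
\item[(b)] for every free set $F$ there is a set $L$, depending on $F$ and $R$, such that $(R\cap W(F))\setminus L$ is free and $\E|L|\le\eta pn$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a free set $F$ and $X\subseteq G$, fix a largest subset $J_F(X)$ of $X\setminus F$ whose union with $F$ is free. Define
\[
\varphi(F)=\E|J_F(R)|\in[0,pn]
\]
and
\[
W(F)=\{v\in G\setminus F:\ F+v\text{ is free and }\varphi(F)-\varphi(F+v)<\eta\}.
\]

(a) Take a maximal $F\subseteq I$ subject to $\varphi(F)+\eta|F|\le pn$; the empty set satisfies this inequality. Then $|F|\le pn/\eta$, and maximality puts every $v\in I\setminus F$ in $W(F)$.

(b) Let $v\in W(F)$. We claim that, for every $X\subseteq G$,
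\begin{equation}\label{e.exchange}
|J_F(X)|-|J_{F+v}(X)|\ \ge\ \mathbf 1\big[v\notin J_F(X+v)\big].
\end{equation}
The left side is nonnegative, because $J_{F+v}(X)$ is a candidate for $J_F(X)$. If $J_F(X+v)$ omits $v$, then it too is a candidate for $J_F(X)$. Since $J_{F+v}(X)+v$ is a candidate for $J_F(X+v)$, in this case
\[
|J_F(X)|\ge|J_F(X+v)|\ge|J_{F+v}(X)|+1,
\]
which proves the claim. Taking $X=R$ and averaging gives $\Prob(v\notin J_F(R+v))<\eta$. The set $R+v$ is independent of the event $v\in R$, so
\[
\Prob\big(v\in R\setminus J_F(R)\big)=p\,\Prob\big(v\notin J_F(R+v)\big)<\eta p.
\]
Hence $L=(R\cap W(F))\setminus J_F(R)$ has the required properties.
\end{proof}

By (b), a few elements meet all the configurations in $R\cap W(F)$. When configurations do not overlap much, this forces their number to be small.

\begin{proposition}\label{p.containers}
Let $D,\varepsilon>0$, and suppose that
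\begin{equation}\label{e.degrees}
\alpha_\ell\le Dp^{\ell-1}\qquad\text{for all }\ell\in[1,k].
\end{equation}
Then each set $W(F)$ given by Lemma~\ref{l.key} with $\eta=\varepsilon/\kappa$ contains fewer than $\varepsilon Dn$ configurations.
\end{proposition}

\begin{proof}
Let $N$ be the number of configurations in $W=W(F)$, and let $d(v)$ be the number of configurations in $R\cap W$ having $v$ as an entry. Each configuration in $R\cap W$ meets $L$, so the Cauchy--Schwarz inequality gives
\[
Np^k\le\E\sum_{v\in L}d(v)\le\big(\E|L|\big)^{1/2}\Big(\E\sum_{v\in G}d(v)^2\Big)^{1/2}.
\]
An ordered pair of configurations in $W$ with exactly $\ell$ common elements contributes $\ell p^{2k-\ell}$ to the last expectation. There are at most $N\binom k\ell k!\,\alpha_\ell$ such pairs. By \eqref{e.degrees},
\[
\E\sum_{v\in G}d(v)^2\le N\,k!\sum_{\ell=1}^k\ell\binom k\ell\alpha_\ell\,p^{2k-\ell}\le\frac{\kappa}{2}\,NDp^{2k-1}.
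\]
Therefore $N^2p^{2k}\le\eta pn\cdot\frac\kappa2NDp^{2k-1}$, that is, $N\le\varepsilon Dn/2$.
\end{proof}

It remains to sum over the fingerprints, which we do as in \cite[Lemma~4.2]{BMS}.

\begin{theorem}[Counting free sets]\label{t.count}
Let $0<\delta\le1$ and $D,\varepsilon>0$, assume \eqref{e.degrees}, and let $t\ge\kappa pn/(\varepsilon\delta)$ be an integer.
\begin{enumerate}
\item[(i)] Suppose that every set with at least $\delta n$ elements contains at least $\varepsilon Dn$ configurations, and that $t\le\delta n/2$. Then the number of free sets of size $t$ is at most
\[
\left(\frac{2e}{\delta^2}\right)^{\delta t}\binom{\delta n}{t}.
\]
For $\delta\le1/40$ this quantity is at most $\binom{2\delta n}{t}$.
\item[(ii)] Suppose that $\delta\le 1/40$ and every set with at least $\delta n/2$ elements contains at least $\varepsilon Dn$ configurations. Then the number of free sets of size $t$ is at most $\binom{2\delta n}{t}$.
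\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $m=\lfloor\delta n\rfloor$ and $\eta=\varepsilon/\kappa$. By Proposition~\ref{p.containers}, every $W(F)$ has at most $m$ elements. By Lemma~\ref{l.key}(a), a free set of size $t$ consists of a free set $F$ of size $r\le pn/\eta\le\delta t$ together with $t-r$ elements of $W(F)$. For $1\le j\le t$ we have $\binom m{j-1}/\binom mj=j/(m-j+1)\le2t/(\delta n)$. The number of free sets of size $t$ is thus at most
\[
\sum_{r\le\delta t}\binom nr\binom m{t-r}
\le\binom mt\sum_{r\le\delta t}\left(\frac2{\delta^2}\right)^{r}\frac{(\delta t)^r}{r!}
\le\left(\frac{2e}{\delta^2}\right)^{\delta t}\binom mt .
\]
The function $(2e/\delta^2)^\delta$ increases on $(0,1/40]$ and is less than $2$ at $1/40$. Moreover $2^t\binom mt\le\binom{2m}t$. This gives the second bound.

(ii) For $t\le\delta n/2$ apply (i). There are no larger free sets.
\end{proof}

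This completes the proof of the counting theorem. We record it also with the parameters used in \cite{RSV}.

\begin{corollary}[{\cite[Theorem~4.1]{RSV}}]\label{c.rsv}
Let $0<\delta\le1$. Suppose that $|S\cap X^k|\ge\gamma|S|$ whenever $|X|\ge\delta n$, and that no set with more than $\delta n/2$ elements is free. Put
\[
\xi=\max\Big\{(\gamma-1)|S|+|S^{(k)}|,\ \frac{\delta n}2\Big\},\qquad
\varepsilon_0=\frac{\xi}{|S^{(k)}|},\qquad
c=\frac{(k-1)!\,\alpha_1n}{|S^{(k)}|},
\]
and $C=2\kappa c/\varepsilon_0$. If
\[
\frac{Cn}{\delta}\max_{\ell\in[2,k]}\left(\frac{\alpha_\ell}{\alpha_1}\,\frac1k\binom k\ell\right)^{1/(\ell-1)}\le t\le\frac{\delta n}2,
\]
then there are at most $(2e/\delta^2)^{\delta t}\binom{\delta n}t$ free sets of size $t$. If $\delta=\min\{\beta/2,1/40\}$, there are at most $\binom{\beta n}t$.
\end{corollary}

\begin{proof}
A set with at least $\delta n$ elements contains at least $\gamma|S|-|S\setminus S^{(k)}|$ configurations. It also contains at least $\delta n/2$ of them, since deleting one element from each leaves a free set. So it contains at least $\xi$. Apply Theorem~\ref{t.count}(i) with $D=\alpha_1$, $p=p_{(S,G)}$ and $\varepsilon=\xi/(\alpha_1n)$. The lower bound on $t$ holds because $\kappa/\varepsilon\le C/2$ and, as $k\le2^{k-1}$, the displayed maximum is at least $p/2$.
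\end{proof}

\begin{remark}
In \cite{RSV} the bound has an additional factor $t$, and $C$ is the constant of the container theorem \cite[Theorem~2.2]{BMS} for the parameters $(k,\varepsilon_0,c)$. Our $C$ is such a constant, since the argument above proves that theorem too. Indeed, let $\mathcal H$ be a $k$-uniform hypergraph on $n$ vertices in which any $\ell\in[1,k]$ vertices lie in at most $cp^{\ell-1}e(\mathcal H)/n$ edges. Order each edge arbitrarily, and take $D=c\,e(\mathcal H)/n$ and $\varepsilon=\varepsilon_0/c$ in Proposition~\ref{p.containers}. The fingerprints have at most $(\kappa c/\varepsilon_0)pn$ vertices, and the containers span fewer than $\varepsilon_0e(\mathcal H)$ edges.
\end{remark}

\section{Random sparse results}\label{s.random}

We now prove Theorem~\ref{t.threshold}, by the usual union bound and alteration arguments (compare \cite{BMS,RSV}). We drop the index $i$, take it large, and write $q=p_{(S,G)}$ and $R=[G]_p$. Recall that $|S^{(k)}|=\alpha_1n$. Since $\alpha_k=1$, normality gives
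\[
qn\ge n\,\alpha_1^{-1/(k-1)}=\big(n^k/|S^{(k)}|\big)^{1/(k-1)}\to\infty .
\]
By Chebyshev's inequality, $|R|\ge pn/2$ with probability $1-O(1/(pn))$.

\subsection{The $1$-statement}
Put $\delta'=\delta/40$, $\varepsilon=\gamma(\delta'/2)/2$ and $c_1=2\kappa/(\varepsilon\delta\delta')$. By normality, every set with at least $\delta'n/2$ elements contains at least $2\varepsilon|S|-o(|S|)\ge\varepsilon\alpha_1n$ configurations. Let $p\ge c_1q$ and $t=\lceil\delta pn/2\rceil$, so that $t\ge\kappa qn/(\varepsilon\delta')$ and $t\to\infty$. Apply Theorem~\ref{t.count}(ii) with $D=\alpha_1$, and with $q,\delta'$ in place of $p,\delta$. The expected number of free subsets of $R$ of size $t$ is at most
\[
\binom{2\delta'n}{t}p^t\le\left(\frac{2e\delta'pn}{t}\right)^t\le\left(\frac e{10}\right)^t\to0 .
\]
If there are none and $|R|\ge pn/2$, then $R$ is $(\delta,S)_k$-stable.

\subsection{The $0$-statement}
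Put $c_2=(1-\delta)/6$ and let $\lambda=p/q<c_2$. Choose $\ell\ge2$ with $\alpha_\ell=\alpha_1q^{\ell-1}$, and a set $U$ of $\ell$ positions at which $\alpha_\ell$ is attained. The fibres of a surjective group homomorphism have equal size. Hence, for every $U'\subseteq U$ of size $j\ge1$,
\[
|\pi_U(S)|\le\frac{|S|}{\alpha_\ell}\le2nq^{1-\ell},\qquad
|\pi_{U'}(S)|\ge\frac{|S^{(k)}|}{\alpha_j}\ge nq^{1-j},
\]
and the fibres of the projection $\pi_U(S)\to\pi_{U'}(S)$ have size at most $2q^{j-\ell}$.

Let $Y=|\pi_U(S^{(k)})\cap R^\ell|$. Deleting one element from each tuple counted by $Y$ makes $R$ free. So $R$ is not stable if $Y\le(1-\delta)|R|$. We have
\[
\E Y\le2nq^{1-\ell}p^\ell\le2\lambda pn .
\]
Each tuple of $\pi_U(S^{(k)})$ shares exactly $j\ge1$ elements with $O_k(q^{j-\ell})$ tuples of this set, and disjoint tuples lie in $R$ independently. Thus
\[
\operatorname{Var}Y=O_k\Big(\sum_{j=1}^\ell nq^{1-\ell}q^{j-\ell}p^{2\ell-j}\Big)
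=O_k\Big(pn\sum_{j=1}^\ell\lambda^{2\ell-j-1}\Big)=O_k(pn).
\]
If $pn\le(qn)^{1/3}$, then $\E Y\le2(qn)^{-1/3}$, so $Y=0$ with probability $1-o(1)$. Otherwise, Chebyshev's inequality shows that
\[
Y\le3c_2pn=(1-\delta)pn/2\le(1-\delta)|R|
\]
with probability $1-O((qn)^{-1/3})$. This proves the $0$-statement.

\subsection{Uniformity of the constant}
So far $c_1$ depends on $\delta$, $k$ and the function $\gamma$ of Definition~\ref{d.normal}. To remove the last dependence we use, as in \cite{RSV}, the following result. It is not needed anywhere else.

\begin{theorem}[Vena \cite{Vena}]\label{t.vena}
For all $\varepsilon>0$ and $k$ there is $\gamma>0$ with the following property. Let $G$ be a finite abelian group, $S$ the kernel of a homomorphism $G^k\to G^k$, and $X_1,\dots,X_k\subseteq G$. If $|S\cap\prod_jX_j|<\gamma|S|$, then one can delete fewer than $\varepsilon|G|$ elements from each $X_j$ so that their product misses $S$.
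\end{theorem}

Take $\varepsilon=\delta/k$ and $X_1=\dots=X_k=X$, where $|X|\ge\delta n$. Some $x\in X$ survives any such deletions, and $(x,\dots,x)\in S$. So $|S\cap X^k|\ge\gamma|S|$, with $\gamma$ depending only on $\delta$ and $k$. The proof of Theorem~\ref{t.threshold} is complete.\qed

\section{Families of examples}\label{s.examples}

\subsection{Rectangles in abelian groups}
Here supersaturation follows from the classical count of $4$-cycles by convexity (compare \cite{KST}), so no removal lemma is required.

\begin{proof}[Proof of Theorem~\ref{t.rect}]
Drop the index $i$, and take it so large that $|H|,|K|\ge128\delta^{-4}$. Let $f$ be the indicator function of a set $X\subseteq G$. Choose $x\in G$, $a,a'\in H$ and $b,b'\in K$ uniformly and independently. The tuple
\[
(x+a+b,\ x+a'+b,\ x+a+b',\ x+a'+b')
\]
is uniformly distributed on $S$. Two applications of the Cauchy--Schwarz inequality give
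\begin{align*}
\frac{|S\cap X^4|}{|S|}&=\E_{x,a,a'}\big(\E_b\,f(x+a+b)f(x+a'+b)\big)^2\\
&\ge\Big(\E_{x,b}\big(\E_a\,f(x+a+b)\big)^2\Big)^2\ge\left(\frac{|X|}n\right)^4 .
\end{align*}
A tuple $(x,x+a,x+b,x+a+b)$ has a repeated entry only if $a=0$ or $b\in\{0,a,-a\}$. Such tuples form a proportion at most $1/|H|+3/|K|\le\delta^4/32$ of $S$. Put $D=|S^{(4)}|/n$ and $\varepsilon=\delta^4/32$. Then every set with at least $\delta n/2$ elements contains at least $\varepsilon|S|\ge\varepsilon Dn$ configurations.

Translation invariance gives $\alpha_1=D\ge1$. Prescribing two entries fixes one of $a$, $b$, $a+b$, $a-b$. This leaves at most $\max\{|H|,|K|\}$ choices for $(a,b)$, each of which determines $x$. Hence $\alpha_2\le D^{2/3}$ by hypothesis. Any three entries determine the fourth, so $\alpha_3=\alpha_4=1$. Therefore \eqref{e.degrees} holds with $p=D^{-1/3}$. Since $pn=(n^4/|S^{(4)}|)^{1/3}$ and $\kappa/\varepsilon=1536\cdot32\,\delta^{-4}\le C$, Theorem~\ref{t.count}(ii) gives the result.
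\end{proof}

\subsection{Linear systems in the integers}
Let $A$ be an integer matrix with $k$ columns and rank $m$. We assume that $A$ is \emph{irredundant}, meaning that for all $j\ne j'$ some solution of $A\mathbf x=0$ has $x_j\ne x_{j'}$. We also assume that its columns add up to zero. The latter condition is used in \cite{RSV}, although it is left out of the statement of the theorem there. It cannot be dropped, as the odd numbers and the equation $x+y=z$ show.

For $B\subseteq[1,k]$, let $h_B$ be the rank of $A$ after the columns in $B$ are deleted. Following R\"odl and Ruci\'nski \cite{RR}, put
\[
m_A=\max_{|B|\ge2}\frac{|B|-1}{|B|-1+h_B-m}.
\]
The denominators are positive. Indeed, $\pi_B(\ker A)$ has dimension $|B|+h_B-m$, and it contains both the all-ones vector and a non-constant vector.

\begin{theorem}[{\cite[Theorem~1.3]{RSV}}]\label{t.linear}
For $A$ as above and $\beta>0$ there are $C$ and $n_0$ such that, if $n\ge n_0$ and $t\ge Cn^{1-1/m_A}$, then at most $\binom{\beta n}t$ subsets of $[1,n]$ of size $t$ contain no solution of $A\mathbf x=0$ with distinct entries.
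\end{theorem}

\begin{proof}
Let $G=[1,n]$, $S=\ker A\cap G^k$, $D=n^{k-m-1}$ and $p=n^{-1/m_A}$. An affine space of dimension $d$ has at most $n^d$ points in $G^k$. So prescribing the entries in $B$ leaves at most $n^{k-|B|-h_B}$ solutions. This is at most $Dp^{|B|-1}$: for $|B|\ge2$ by the definition of $m_A$, and for $|B|=1$ because then $h_B=m$. Thus \eqref{e.degrees} holds.

Let $\delta=\min\{\beta/2,1/40\}$. The theorem of Frankl, Graham and R\"odl \cite{FGR} provides $\varepsilon=\varepsilon(A,\delta)>0$ such that, for large $n$, every subset of $[1,n]$ with at least $\delta n/2$ elements contains at least $2\varepsilon n^{k-m}$ solutions. By irredundancy, at most $k^2n^{k-m-1}$ solutions have a repeated entry. So for large $n$ each such subset contains at least $\varepsilon Dn$ configurations, and Theorem~\ref{t.count}(ii) applies with $C=\kappa/(\varepsilon\delta)$.
\end{proof}

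\section{Further research}\label{s.further}

We have treated $k$ as fixed and have not tried to optimize $\kappa$. The container lemmas of Campos and Samotij \cite{CS} and of Campos and Cheng \cite{CC} are far more efficient when $k$ is large. Since Lemma~\ref{l.key} does not involve $k$, all of our loss occurs in Proposition~\ref{p.containers}. It would be interesting to know whether part (b) of the lemma also leads to short proofs of their bounds.

\end{document}
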